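# Exact crossover of the field-induced fluctuations of a biased intruder in a dense two-dimensional lattice gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the fluctuations of a biased intruder (BI), pulled through a two-dimensional hard-core lattice gas, beyond the lowest order in the density $\rho_0$ of vacancies. All interactions between vacancies are retained and no closure is used. For any nonzero force and for times $\rho_0^{-1}\ll t\ll\rho_0^{-3}$, we prove that the displacement is Gaussian and compute its variances, with errors that vanish as a power of $\rho_0$. The $t\ln t$ growth along the force stops at $t\sim\rho_0^{-2}$, and the crossover is governed by the function $E_1(x)+(1-e^{-x})/x$. This function differs from the one proposed earlier and gives a larger diffusion coefficient after the crossover.

---

A particle pulled through a crowded medium advances only when the medium makes room for it. In a dense lattice gas this room is supplied by vacancies. On a plane, a vacancy that has displaced the biased intruder (BI) once tends to return and displace it again, so the steps of the BI are correlated over long times. Anomalous spreading of a pulled probe has also been seen in simulations of glass-forming liquids [1,2].

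The dense gas has mostly been studied by treating the vacancies as independent, an approach due to Brummelhuis and Hilhorst [3] and extended to a BI in Ref. [4]. In this way Bénichou, Mejía-Monasterio and Oshanin [5] found that, in the lowest order in the vacancy density $\rho_0$, the displacement tends to a Gaussian whose variance along the force grows as $\rho_0t\ln t$. The full time dependence at this order is given in Ref. [6]. A related superdiffusive transient occurs among immobile obstacles [7].

It was then recognized [8] that this growth must stop at $t\sim\rho_0^{-2}$, when the BI outruns the vacancies it met earlier. By giving each vacancy an effective drift, Ref. [8] obtained the long-time law $\sigma_x^2/t\propto\rho_0\ln(1/\rho_0)$ and proposed a scaling function for the crossover. The leading logarithm was recovered from a decoupling of the master equation [9]. At the crossover, however, the BI has been moved by many vacancies, and each step displaces it relative to all the others. Neither treatment controls the resulting correlations.

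Here we control them and obtain the crossover exactly. We confirm the mechanism and the leading logarithm of Ref. [8], correct its scaling function and the height of its plateau, and prove Gaussian statistics throughout the crossover.

Consider the infinite square lattice, with basis $e_1,e_2$ and unit vectors $\nu\in\{\pm e_1,\pm e_2\}$. Time is continuous. A bath particle jumps to each vacant neighboring site at rate $1/4$. The BI, at ${\bf R}_t=(X_t,Y_t)$, jumps by $\nu$ to a vacant site at rate

$$p_\nu=\frac{\exp(\xi\,\nu\cdot e_1)}{2\cosh\xi+2},\qquad \xi=\beta F/2>0. \tag{1}$$

Initially ${\bf R}_0=0$, and the other sites are vacant independently with probability $\rho_0$. A single vacancy makes the same sequence of moves here as in the discrete-time model of Ref. [5]. We keep the constants of that paper,

$$a_0=\frac{\sinh\xi}{(2\pi-3)\cosh\xi+1},\quad a_1=a_0\coth\xi,\quad a_2=\frac1{\cosh\xi+2\pi-3}, \tag{2}$$

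and put $v=a_0\rho_0$.

Our result is the following. *Fix $\xi>0$ and $\epsilon>0$, and let $\delta=\rho_0^{-\epsilon}[(\rho_0t)^{-1/2}+(\rho_0^3t)^{1/2}]$. As $\rho_0\to0$, uniformly for $\rho_0^{-1}\le t\le\rho_0^{-3}$,*

$$\mathsf E X_t=vt+O\big(\delta\sqrt{\rho_0t}\big), \tag{3}$$

$$\frac{\sigma_x^2}{\rho_0t}=a_1-\frac{\pi(2\pi-5)}{\pi-2}a_0^2+\frac{2a_0^2}{\pi}\Big[\ln\frac8{v^2}-\Phi(v^2t)\Big]+O(\delta), \tag{4}$$

$$\frac{\sigma_y^2}{\rho_0t}=a_2+O(\delta), \tag{5}$$

*where*

$$\Phi(x)=E_1(x)+\frac{1-e^{-x}}x,\qquad E_1(x)=\int_x^\infty\frac{e^{-u}}u\,du. \tag{6}$$

*If $\rho_0^{-1-\kappa}\le t\le\rho_0^{-3+\kappa}$ for some fixed $\kappa>0$, then $(X_t-vt)/\sigma_x$ and $Y_t/\sigma_y$ converge in law to independent standard Gaussians.*

For $v^2t\ll1$ the bracket in Eq. (4) becomes $\ln(8t)+\gamma-1$, with $\gamma$ Euler's constant. This is the law of Ref. [5], with the additive constant found in Ref. [8]. For $v^2t\gg1$ the variance is diffusive, and $D_x=\sigma_x^2/2t$ reaches the plateau

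$$D_x=\rho_0\Big[\frac{a_0^2}\pi\ln\frac8{a_0^2\rho_0^2}+\frac{a_1}2-\frac{\pi(2\pi-5)}{2(\pi-2)}a_0^2+o(1)\Big]. \tag{7}$$

The scaling function of Ref. [8], given in the caption of its Fig. 3, amounts to replacing $\Phi(x)$ by $\ln(1+1/x)+1-\gamma$. The two agree as $x\to0$, but $\Phi$ vanishes at infinity. The plateau (7) is therefore higher than the earlier one by $(1-\gamma)a_0^2\rho_0/\pi$.

We turn to the proof. We first bound how often vacancies meet the BI. We then reduce the displacement to a martingale by means of correctors, in the spirit of Ref. [10], and finally compute the variance of that martingale.

We realize the bath dynamics by stirring [11]: each bond not touching the BI exchanges the contents of its ends at rate $1/4$. The vacancies are labeled and have positions $Z^i_t$. A vacancy adjacent to the BI is *in contact*. Away from contacts it performs the simple random walk with generator $\Delta g(x)=\frac14\sum_\nu[g(x+\nu)-g(x)]$, semigroup $P_s$ and kernel $P_s(y)$.

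Let $n_y=1$ if the site ${\bf R}+y$ is vacant and $n_y=0$ otherwise. Let $n=\sum_\nu n_\nu$ be the number of contacts and $N[s,t]$ its time integral. The BI jumps at a rate at most $\min(1,n)$. For summable $g$ we write

$$\eta(g)=\sum_yg(y)n_y,\qquad\bar\eta(g)=\eta(g)-\rho_0\sum_yg(y). \tag{8}$$

A subscript on $\eta$ denotes time, and a superscript $x$ means that the vacancy at $x$ is left out. We set $T=\rho_0^{-3}$ and $\hat s=1+s$. Lattice differences of order $j$ of $P_s(y)$ have supremum at most $C\hat s^{-1-j/2}$ and $\ell^1$ norm at most $C\hat s^{-j/2}$, and the same holds for a walk with a small drift [12].

Borrowing a device from random matrix theory [13], we write $A\prec B$, or $A=O_\prec(B)$, if

$$(\mathsf E|A|^\ell)^{1/\ell}\le C_{\ell,\epsilon}\,\rho_0^{-\epsilon}B\quad\text{for all }\ell,\epsilon,$$

uniformly in the sites and in the times up to $T$. Such bounds can be added, integrated and multiplied, and they absorb powers of $\ln T$. Call an event *negligible* if its probability is smaller than every power of $\rho_0$. When $|A|/B$ is bounded by a power of $1/\rho_0$, the relation means that, for each $\epsilon$, the event $|A|>\rho_0^{-\epsilon}B$ is negligible.

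Two rules will be used repeatedly. First, a factor that is $\prec1$ at each time can be taken out of the time integral of a nonnegative, polynomially bounded quantity. Second, by the Burkholder–Rosenthal inequality [14], a martingale is $\prec B$ if its predictable quadratic variation is $\prec B^2$ and its largest possible jump at each time is $\prec B$.

We begin by showing that a few vacancies cannot travel along with the BI. Let $N_K(t)$ be the supremum of $\mathsf EN[0,t]$ over initial states with at most $K$ vacancies. We claim that

$$N_K(t)\le C_K(\ln t)^{2K},\qquad t\ge8. \tag{9}$$

Assume this for $K-1$ and single out one vacancy $Z$. Until $Z$ makes contact it is a simple random walk, and the BI moves exactly as in the system without $Z$.

Let $Z$ start at a large distance $r$ from the BI, and draw discs about the initial BI position. By the logarithmic law for the exit from an annulus [12], with probability tending to $1/3$ the walk leaves the disc of radius $2r^2$ before time $r^5$ without entering the disc of radius $\sqrt r$. By the induction hypothesis and Markov's inequality, the BI of the reduced system makes fewer than $\sqrt r/2$ jumps in that time, with probability tending to one. Hence, for $r\ge r_0(K)$, the distance grows to $r^2$ without contact with probability at least $1/4$.

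From any state, the distance is at least $r_0$ at time 1 with probability bounded below. After $\log_2\ln t+O(1)$ squarings it exceeds $t^2$, and then with probability at least $1/2$ no contact occurs for a further time $t$. So $Z$ avoids contact during $[1,t]$ with probability at least $c_K(\ln t)^{-2}$.

Now cut $[0,t]$ into trials, each consisting of one unit of time followed by the wait for the next contact of $Z$. A trial contributes at most $4+N_{K-1}(t)$ to $\mathsf EN$, and it is the last one with probability at least $c_K(\ln t)^{-2}$. This proves Eq. (9). By the Markov property (Kac's moment formula), the $\ell$-th moments of $N[0,t]$ and of the number of BI jumps are at most $C_\ell(1+N_K(t))^\ell$.

To pass to infinitely many vacancies we use the negative correlation of stirring [11]. Let $G$ be positive and bounded, and set $G_s=P_{t-s}G$ and $\omega_s=\sup_{x,\nu}|G_s(x+\nu)/G_s(x)-1|$. For any finite set $S$ of labels,

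$$\prod_{i\in S}G_s(Z^i_s)\,\exp\Big(-\int_0^s\omega_u\,n\,du\Big)\quad\text{is a supermartingale.} \tag{10}$$

Indeed, for independent walks the product would be a martingale. When two adjacent labels of $S$ exchange places the product is unchanged, whereas their independent moves would contribute a nonnegative term proportional to $[G_s(x)-G_s(x')]^2$. At a contact, the rate $1/4$ is replaced by $p_\nu$, which changes the relative growth rate by at most $\omega_s$.

If $G-1$ is summable, we may let $S$ contain all labels and average over the initial state:

$$\mathsf E\Big[\prod_iG(Z^i_t)\,e^{-\int_0^t\omega_sn\,ds}\Big]\le\exp\Big(\rho_0\sum_x[G(x)-1]+\rho_0\|G-1\|_\infty\Big). \tag{11}$$

The first consequence is

$$N[s,t]\prec1+\rho_0(t-s). \tag{12}$$

To prove it, fix a small $\kappa>0$ and set $\tau=\rho_0^{-1+\kappa}$ and $r=\rho_0^{-1/2+\kappa/4}$. Call a block $[j\tau,(j+1)\tau]$ good if its contact time is at most $\rho_0^{-\kappa}$.

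Suppose that, at the start of a block, fewer than $K$ vacancies lie within distance $r$ of the BI. Then the block is good outside a negligible event. Indeed, with only these vacancies kept, the moment bounds following Eq. (9) make both the contact time and the number of jumps smaller than $\rho_0^{-\kappa}$. Any other vacancy would have to cover half its distance to the BI, at least $r/2\gg\sqrt\tau$, before it could interfere. The sum of these probabilities over all starting sites is negligible.

Conversely, suppose that all blocks before $t=j\tau$ are good. Take $G(x)=1+\lambda e^{-|x-x_0|/r}$ with $\lambda=\rho_0^{-\kappa/2}$. The right side of Eq. (11) is bounded, and $\omega_s\le C\lambda\min\{r^{-1},r^2(t-s)^{-3/2}\}$. Summing over blocks gives

$$\int_0^t\omega_sn\,ds\le C\lambda\rho_0^{-\kappa}r/\tau\le1.$$

So the probability that these blocks are good and that $K$ vacancies lie within $r$ of $x_0$ is at most $C(\lambda/e)^{-K}$. Outside a negligible event the BI stays within distance $T^2$ of the origin, so only polynomially many $j$ and $x_0$ matter. Since $K$ is arbitrary, the existence of a first bad block is negligible. Since $\kappa$ is arbitrary, Eq. (12) follows.

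Next we bound density fluctuations. Say that $g$ has height $\alpha$ and radius $r$, with $1\le r\le T$, if $\|g\|_\infty\le C\alpha$ and $\|g\|_1\le C\alpha r^2$. Write $[g]=\alpha r$, so that $\|g\|_2\le C[g]$. Then

$$\bar\eta_t(g)\prec\alpha(1+\sqrt{\rho_0}\,r)\le2[g]. \tag{13}$$

To see this, use Eq. (11) with $G(x)=\exp[\pm\lambda g(x-x_0)/\alpha]$ and $\lambda=1/(1+\sqrt{\rho_0}\,r)$. The exponent on the right is $\pm\lambda\rho_0\sum g/\alpha+O(1)$. Also

$$\omega_s\le C\lambda\min\{(1+t-s)^{-1/2},\,r^2(1+t-s)^{-3/2}\},$$

so Eq. (12) on dyadic intervals gives $\int\omega_sn\,ds\prec\lambda(1+\rho_0r)\le1$. Markov's inequality and a union bound over the possible values $x_0$ of ${\bf R}_t$ give Eq. (13).

From now on $\rho_0^{-1}\le t\le T$, and

$$\Theta=1+\rho_0^2t\le2\sqrt{\rho_0t}.$$

An integral without limits denotes integration over physical time from $0$ to any fixed $t'\le t$. For distinct sites $y,y'$ we have

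$$\int n_y\prec\rho_0t,\qquad\int n_yn_{y'}\prec\Theta. \tag{14}$$

For the second bound, condition on the state at a time $t_0$, and let $s\le1/\rho_0$ and $r=\rho_0^{-\epsilon}$. By Eq. (12), outside a negligible event, the contact time and the number of BI jumps in $[t_0,t_0+s]$ are at most $r$. Let $G$ be the sum of the two functions $e^{-|x-x_0|/r}$ centered at ${\bf R}_{t_0}+y$ and ${\bf R}_{t_0}+y'$. Then $\omega\le C/r$, and both sites of interest at time $t_0+s$ have $G\ge1/e$.

Summing Eq. (10) over pairs of labels bounds the conditional mean of $n_yn_{y'}$ at time $t_0+s$ by $C[\sum_iP_sG(Z^i_{t_0})]^2$, up to a negligible term. The function $P_sG$ has height $r^2/\hat s$ and radius $\hat s^{1/2}$. By Eq. (13), and since $\epsilon$ is arbitrary, the conditional mean is $\prec(\rho_0+1/\hat s)^2$. Conditioning at a later time extends this to $s>1/\rho_0$.

Apply this bound successively at $\ell$ ordered times and integrate. This bounds the $\ell$-th moment of $\int n_yn_{y'}$ as required, because $\int_0^t(\rho_0+1/\hat s)^2ds\le C\Theta$. The first bound in Eq. (14) follows in the same way with single labels.

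Combining Eqs. (13) and (14), for every site $x$,

$$\int\bar\eta(g)^2\prec[g]^2\rho_0t,\qquad\int n_x\,\bar\eta^x(g)^2\prec[g]^2\Theta. \tag{15}$$

If $\rho_0r^2\ge1$, this holds because each square is $\prec\rho_0[g]^2$. If $\rho_0r^2<1$, one factor is $\prec\alpha$. The other is at most $\eta(|g|)+C\rho_0\alpha r^2$, with $\eta^x$ in place of $\eta$ in the second integral, and Eq. (14) applies.

With these bounds in hand, we examine the generator $L$ in the frame of the BI. A jump by $\nu$ sends the vacancy at $\nu$ to $-\nu$ and shifts all the others by $-\nu$. Put $D_\nu g=g(\cdot-\nu)-g$, let $\nabla_j$ be the centered difference along $e_j$, and set $\Delta_v=\Delta-v\nabla_1$. Then

$$L\eta(g)=\eta(\Delta_vg+Bg)+Q(g), \tag{16}$$

where $Bg$ vanishes off the four contact sites and

$$\begin{aligned}Bg(\nu)&=\tfrac14[g(\nu)-g(0)]+p_\nu[g(-\nu)-g(\nu)],\\ Q(g)&=\sum_\nu p_\nu n_\nu\,\eta^\nu(D_\nu g)+v\,\eta(\nabla_1g).\end{aligned} \tag{17}$$

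The term $Q$ is the error made by replacing the actual motion of the BI by a uniform drift.

Let $M(g)$ be the martingale part of $\eta(g)$, and let $\nabla g$ stand for any first difference. Differences have zero sum, so $\eta(\nabla g)=\bar\eta(\nabla g)$. Equations (13)–(15) and the Cauchy–Schwarz inequality give

$$M(g)\prec[\nabla g]\sqrt{\rho_0t},\qquad\int Q(g)\prec[\nabla g]\sqrt{\rho_0t\,\Theta}. \tag{18}$$

The operator $B$ is handled exactly. Let $\mathfrak a(y)=\int_0^\infty[P_s(0)-P_s(y)]ds$ be the potential kernel. Its values are $\mathfrak a(\nu)=1$, $\mathfrak a(e_1+e_2)=4/\pi$ and $\mathfrak a(2\nu)=2b/\pi$, where $b=2\pi-4$ [12]. Given a function $f$ on the contact sites, we seek $k$, also supported on these sites, such that

$$k=f+B\mathfrak h,\qquad\mathfrak h=-\mathfrak a*k. \tag{19}$$

Write $k_j^\pm=k(e_j)\pm k(-e_j)$, and likewise for other functions, and let $m=k_1^++k_2^+$. Then $\mathfrak h(0)=-m$ and $\mathfrak h(\pm e_1)=-(2b/\pi)k(\mp e_1)-(4/\pi)k_2^+$, and similarly along $e_2$. In this notation $a_0=p_1^-/(1+bp_1^+)$ and $a_j=p_j^+/(1+bp_j^+)$.

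Sums and differences of the four equations (19) give the unique solution

$$\begin{gathered}k_j^-=\frac{\pi f_j^-}{2(1+bp_j^+)},\qquad m=f_1^++f_2^+-ba_0f_1^-,\\ k_1^+-k_2^+=\frac\pi b\,(f_1^+-f_2^+-ba_0f_1^-).\end{gathered} \tag{20}$$

Let $k^{(j)}$ be the solution for $f(\nu)=p_\nu\,\nu\cdot e_j$. Its total mass is $m_1=a_0$ for $j=1$ and $m_2=0$ for $j=2$. When $f$ is the indicator of a site $\nu$, the mass is

$$\chi(\nu)=1-ba_0\,\nu\cdot e_1.$$

We spread $k$ with the drifting walk: $k_s=e^{s\Delta_v}k$ and $h_s=\int_0^sk_u\,du$. A difference of order $j$ of $k_s$ has height $\hat s^{-1-j/2}$ and radius $\hat s^{1/2}$.

The Bessel-function form of the kernel shows that, for $|y|\le2$ and $s\le T$, the drifting kernel equals $e^{-v^2s}P_s(y)[1+O(\rho_0)]$. Moreover $P_s(y)=1/\pi s+O(s^{-2})$. Hence, for $|y|\le1$,

$$\begin{aligned}|Bk_s|&\le Ce^{-v^2s}(\hat s^{-2}+\rho_0/\hat s),\\ h_s(y)&=mI_s+\mathfrak h(y)+O(1/\hat s+\rho_0\ln T),\end{aligned} \tag{21}$$

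where $I_s=\int_0^se^{-v^2u}P_u(0)\,du$.

The bound on $Q$ in Eq. (18) is as large as the fluctuations we want to compute. The central step is to improve it to

$$\int Q(k_u)\prec\Theta/\hat u,\qquad0\le u\le t. \tag{22}$$

Split $D_\nu k_u$ into $-\nu\cdot\nabla k_u$ and a second difference. The latter has $\ell^1$ norm at most $C/\hat u$, so its contribution obeys Eq. (22) by Eq. (14). What remains is $-Q_1-Q_2$, where

$$Q_j=\sum_\nu p_\nu(\nu\cdot e_j)\,n_\nu\,\eta^\nu(w_0)-\rho_0m_j\,\eta(w_0),\qquad w_0=\nabla_jk_u. \tag{23}$$

We remove $Q_j$ by a quadratic corrector. For an auxiliary time $s\le T$, put $\varphi=e^{s\Delta_v}k^{(j)}$, $w=e^{s\Delta_v}w_0$ and $z=1+s+u$. Then

$$[\varphi]=\hat s^{-1/2},\quad[\nabla\varphi]=\hat s^{-1},\quad[w]=z^{-1},\quad[\nabla w]=z^{-3/2}.$$

Define

$$\psi(\varphi,w)=\bar\eta(\varphi)\eta(w)-\eta(\varphi w),\qquad\Psi=\int_0^T\psi\,ds.$$

When one vacancy moves from $x$ to $x'$, the change of $\psi$ is

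$$[\varphi(x')-\varphi(x)]\,\eta^x(w)+[w(x')-w(x)]\,\bar\eta^x(\varphi). \tag{24}$$

A BI jump by $\nu$ produces this change with $x=\nu$ and $x'=-\nu$, plus

$$S_\nu=\varphi(-\nu)\eta^\nu(D_\nu w)+w(-\nu)\eta^\nu(D_\nu\varphi)+\psi^\nu(D_\nu\varphi,w+D_\nu w)+\psi^\nu(\varphi,D_\nu w).$$

Summing over all moves, we obtain the exact identity

$$L\psi=\partial_s\psi+\sum_\nu n_\nu\,B\varphi(\nu)\,\eta^\nu(w)+\mathcal R, \tag{25}$$

$$\begin{aligned}\mathcal R={}&v\,\psi(\nabla_1\varphi,w)+v\,\psi(\varphi,\nabla_1w)+\sum_\nu n_\nu\big[Bw(\nu)\,\bar\eta^\nu(\varphi)+p_\nu S_\nu\big]\\&-\tfrac12\sum_{\{x,x'\}}n_xn_{x'}[\varphi(x')-\varphi(x)][w(x')-w(x)].\end{aligned}$$

The last sum runs over bonds and accounts for the exclusion between vacancies.

Every term of $\mathcal R$ has a time integral $\prec\Theta/(\hat sz)$. For the two terms with $v$, and for the two terms $\psi^\nu$ in $S_\nu$, this follows from Eq. (15) and Cauchy–Schwarz, since $[\nabla\varphi][w]$ and $[\varphi][\nabla w]$ are at most $1/(\hat sz)$. Their diagonal parts, of the form $\eta(\varphi w)$, are covered by Eq. (14). The other terms are bounded directly by Eq. (14), because each of

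$$\|Bw\|_\infty\|\varphi\|_1,\quad\|\varphi\|_\infty\|\nabla w\|_1,\quad\|w\|_\infty\|\nabla\varphi\|_1,\quad\|\nabla\varphi\|_2\|\nabla w\|_2$$

is at most $C/(\hat sz)$.

Now consider the martingale part of $\psi$. By Eq. (15), the changes (24) give a quadratic variation

$$\prec\big(\|\nabla\varphi\|_2^2[w]^2+\|\nabla w\|_2^2[\varphi]^2\big)\Theta\le C\Theta/(\hat sz)^2.$$

By Eq. (13), these changes and $S_\nu$ are $\prec1/(\hat sz)$ at each time. The bound just obtained for $\int n_\nu|S_\nu|$ then gives $\int n_\nu S_\nu^2\prec\Theta/(\hat sz)^2$. So the martingale is $\prec\sqrt\Theta/(\hat sz)$. Since $\int_0^Tds/(\hat sz)\prec1/\hat u$, the contributions of $\mathcal R$ and of the martingale to $\Psi$ are $\prec\Theta/\hat u$.

Equation (13) also gives $\psi\prec\hat s^{-1}z^{-3/2}(1+\rho_0z)$. Using $\rho_0\sqrt u\le\Theta$, we find that $\Psi$ itself is $\prec\Theta/\hat u$ at each time. The same bound holds for the time integral of $\psi|_{s=T}$.

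It remains to integrate the contact term of Eq. (25) over $s$. The drifting walk moves a mean distance $O(\sqrt s+\rho_0s)$, so $\|w-w_0\|_1\le C(\sqrt s+\rho_0s)/\hat u$. By Eq. (21),

$$\int_0^T|B\varphi|\,(\sqrt s+\rho_0s)\,ds\le C.$$

By Eq. (14), replacing $w$ by $w_0$ therefore costs $O_\prec(\Theta/\hat u)$ after time integration. Next, $\int_0^TB\varphi\,ds=B\mathfrak h^{(j)}+O(\rho_0\ln T)$, where $\mathfrak h^{(j)}=-\mathfrak a*k^{(j)}$. This error has the same cost, since $\eta^\nu(w_0)\prec1/\hat u$ and $\int n\prec\rho_0t$. Thus, apart from terms already bounded,

$$L\Psi=-\psi(k^{(j)},w_0)+\sum_\nu n_\nu\,B\mathfrak h^{(j)}(\nu)\,\eta^\nu(w_0)=-Q_j,$$

where the last equality is Eq. (19). Dynkin's formula for $\Psi$ now proves Eq. (22).

We can now represent the displacement. Put $H_s=h_{t-s}$ and $\mathcal D=\partial_s+\Delta_v+B$. By Eqs. (19) and (21), $\mathcal DH_s+f$ is supported on the contact sites and is of order $(1+t-s)^{-1}+\rho_0\ln T$. By Eq. (12), the time integral of $\eta(\mathcal DH+f)$ is $\prec\Theta$. Integrating Eq. (22) over $u$ gives $\int Q(H)\prec\Theta$. Dynkin's formula for $\eta_s(H_s)$ then yields

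$$\int_0^t\eta_s(f)\,ds=\rho_0mt+\bar\eta_0(h_t)+M(H)+O_\prec(\Theta). \tag{26}$$

The two middle terms are $\prec\sqrt{\rho_0t}$ by Eqs. (13) and (18). The same bounds hold with any upper limit $t'\le t$, so in particular

$$\int_0^{t'}n_\nu\,ds=\rho_0\chi(\nu)\,t'+O_\prec(\sqrt{\rho_0t}). \tag{27}$$

For a unit vector $\theta$, choose $f(\nu)=p_\nu\,\theta\cdot\nu$, so that $\eta(f)$ is the instantaneous drift of $\theta\cdot{\bf R}$. Then

$$\theta\cdot{\bf R}_t-\theta_1vt=\bar\eta_0(h_t)+\mathcal M_t+O_\prec(\Theta), \tag{28}$$

where $\mathcal M$ is the martingale part of $\theta\cdot{\bf R}_s+\eta_s(H_s)$. Since $\mathsf E\bar\eta_0(h_t)=-\rho_0h_t(0)$, this proves Eq. (3).

The predictable quadratic variation of $\mathcal M$ is

$$\langle\mathcal M\rangle_t=\int_0^t\eta_s(\Gamma_s)\,ds+O_\prec(\sqrt{\rho_0t\,\Theta}),$$

$$\Gamma(x)=\tfrac14\sum_{x'\sim x,\ x'\ne0}[H(x')-H(x)]^2+\mathbf 1_{|x|=1}\,p_x[\theta\cdot x+H(-x)-H(x)]^2. \tag{29}$$

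The error comes from adjacent vacancies and from the shift $\eta^\nu(D_\nu H)$. It is bounded by Eqs. (14) and (15), since $\int_0^T[\nabla k_u]\,du\prec1$.

Expanding $\mathcal D(H^2)$ and using $\mathcal DH\simeq-f$, we find $\Gamma=\mathcal D(H^2)+c$, where $c$ is supported on the contact sites and

$$c_s(\nu)=p_\nu\big[(\theta\cdot\nu)^2+2(\theta\cdot\nu)H_s(-\nu)\big].$$

The omitted terms are $-2H(\mathcal DH+f)$ and a term of order $v|\nabla H|^2$. Both contribute $O_\prec(\Theta)$.

Now apply Dynkin's formula to $\eta_s(H_s^2)$. Here Eq. (18) suffices, because $[\nabla(k_uk_{u'})]\le C/(\hat u\hat u')$. It shows that the time integral of $\eta(\mathcal D(H^2))$ equals $-\eta_0(h_t^2)+O_\prec(\sqrt{\rho_0t\,\Theta})$. By Eq. (13), $\eta_0(h_t^2)$ differs from the variance of $\bar\eta_0(h_t)$ by $O_\prec(\sqrt{\rho_0t})$.

Finally, $c_s$ and its total variation in $s$ are $O(\ln T)$, so Eq. (27) can be inserted by an integration by parts. We arrive at

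$$\operatorname{Var}\bar\eta_0(h_t)+\langle\mathcal M\rangle_t=\rho_0\int_0^t\sum_\nu\chi(\nu)c_s(\nu)\,ds+O_\prec(\sqrt{\rho_0t\,\Theta}). \tag{30}$$

The two fluctuating terms in Eq. (28) are uncorrelated. Hence the variance of $\theta\cdot{\bf R}_t$ equals the first term on the right of Eq. (30), up to $O(\rho_0^{-\epsilon}\Theta\sqrt{\rho_0t})=O(\delta\rho_0t)$.

For $\theta=e_1$, Eq. (20) gives

$$\mathfrak h_1^-=ba_1,\qquad\mathfrak h_1^+=-\frac{3\pi-8}{\pi-2}a_0,\qquad(p\chi)_1^-=a_0,\qquad(p\chi)_1^+=p_1^+-ba_0p_1^-.$$

Up to the error in Eq. (21), we therefore have

$$\begin{aligned}\sum_\nu\chi(\nu)c_{t-s}(\nu)&=(p\chi)_1^+(1-\mathfrak h_1^-)+(p\chi)_1^-(\mathfrak h_1^++2a_0I_s)\\&=a_1-\frac{\pi(2\pi-5)}{\pi-2}a_0^2+2a_0^2I_s.\end{aligned} \tag{31}$$

The lattice Green function obeys $\int_0^\infty e^{-\lambda u}P_u(0)\,du=\pi^{-1}\ln(8/\lambda)+O(\lambda\ln\lambda^{-1})$. Subtracting the part $u>s$ gives, for $s\ge1$,

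$$I_s=\pi^{-1}\big[\ln(8/v^2)-E_1(v^2s)\big]+O(1/s+\rho_0).$$

Since $x^{-1}\int_0^xE_1(u)\,du=\Phi(x)$, averaging Eq. (31) over $s$ proves Eq. (4). For $\theta=e_2$ we have $m=0$ and $\mathfrak h_2^-=ba_2$. The sum is then $p_2^+(1-ba_2)=a_2$, which proves Eq. (5). The covariance of $X_t$ and $Y_t$ vanishes by reflection symmetry.

For the Gaussian limit, reveal the initial occupations one at a time and then run the dynamics. The centered right side of Eq. (28), without its error term, is then a single martingale with jumps $\prec1$. In the stated time window its variance is at least a constant times $\rho_0t$, which diverges as a power of $1/\rho_0$. The fourth powers of its jumps have total mean $\prec\rho_0t$, so the Lindeberg condition holds. By Eq. (30), its predictable quadratic variation divided by its variance tends to one in probability. The martingale central limit theorem [15] therefore applies, uniformly in $\theta$. The error $\Theta$ is smaller than $\sqrt{\rho_0t}$ by a power of $\rho_0$, and the proof is complete.

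Two remarks concern the range of times. The lower limit is intrinsic: for $t\ll1/\rho_0$ the BI has typically not met any vacancy, so its displacement cannot be Gaussian. The upper limit comes from encounters of two vacancies at the BI, whose effect we have bounded by $\rho_0^2t$ but not computed. This bound reaches the size of the fluctuations at $t\sim\rho_0^{-3}$. We have thus established Eq. (7) for times exceeding the crossover time by a factor of nearly $1/\rho_0$. We expect it to persist as $t\to\infty$ at fixed small $\rho_0$, but we have not proved this.

We note finally that Eq. (31) gives the crossover a simple meaning. A vacancy that has moved the BI returns to it after a time $s$ with a probability proportional to $e^{-v^2s}/s$. The factor $1/s$ produces the field-induced superdiffusion of Ref. [5], and the exponential, due to the advance of the BI, ends it. Equation (22) shows that the fluctuations of this advance and the exclusion between vacancies leave both the logarithm and the constant beside it unchanged.

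---

[1] D. Winter, J. Horbach, P. Virnau and K. Binder, Phys. Rev. Lett. **108**, 028303 (2012).

[2] C. F. E. Schroer and A. Heuer, Phys. Rev. Lett. **110**, 067801 (2013).

[3] M. J. A. M. Brummelhuis and H. J. Hilhorst, Physica A **156**, 575 (1989).

[4] O. Bénichou and G. Oshanin, Phys. Rev. E **66**, 031101 (2002).

[5] O. Bénichou, C. Mejía-Monasterio and G. Oshanin, Phys. Rev. E **87**, 020103 (2013); arXiv:1211.0674.

[6] A. Poncet, A. Grabsch, O. Bénichou and P. Illien, *Exact time dependence of the cumulants of a tracer position in a dense lattice gas*, arXiv:2202.09278.

[7] S. Leitmann and T. Franosch, Phys. Rev. Lett. **118**, 018001 (2017).

[8] O. Bénichou, A. Bodrova, D. Chakraborty, P. Illien, A. Law, C. Mejía-Monasterio, G. Oshanin and R. Voituriez, Phys. Rev. Lett. **111**, 260601 (2013); arXiv:1310.8237.

[9] P. Illien, O. Bénichou, G. Oshanin, A. Sarracino and R. Voituriez, Phys. Rev. Lett. **120**, 200606 (2018).

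[10] C. Kipnis and S. R. S. Varadhan, Commun. Math. Phys. **104**, 1 (1986).

[11] T. M. Liggett, *Interacting Particle Systems* (Springer, 1985), Chap. VIII.

[12] G. F. Lawler and V. Limic, *Random Walk: A Modern Introduction* (Cambridge University Press, 2010); F. Spitzer, *Principles of Random Walk* (Springer, 1976).

[13] L. Erdős, A. Knowles and H.-T. Yau, Ann. Henri Poincaré **14**, 1837 (2013).

[14] D. L. Burkholder, Ann. Probab. **1**, 19 (1973).

[15] J. Jacod and A. N. Shiryaev, *Limit Theorems for Stochastic Processes*, 2nd ed. (Springer, 2003), Chap. VIII.
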